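# A short proof of the characterization of the ball fixed point property in $C(K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nonexpansive self-map of the unit ball of $C(K)$ has a fixed point if and only if the compact space $K$ is extremally disconnected. We prove the difficult implication in about a page, using only a well-ordering and Urysohn's lemma. For each open set $U\subseteq K$ we write down a nonexpansive map whose only possible fixed point is the indicator function of $\overline U$. The main theorems of Avilés, Japón, Lennard, Martínez-Cervantes and Stawski follow, without the Continuum Hypothesis, as do their later extensions by Barroso and DiPaulo.

## 1. Known results and what is new

All functions are real-valued, all compact spaces are Hausdorff, and $\|\cdot\|$ is the supremum norm. A map is *nonexpansive* if it is $1$-Lipschitz. A Banach space has the *ball fixed point property* (BFPP) if every nonexpansive self-map of its closed unit ball has a fixed point.

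A compact space $K$ is *extremally disconnected* if every open set has open closure. It is an *$F$-space* if for every $g\in C(K)$ there is a continuous $h\colon K\to[-1,1]$ with $gh=|g|$. We write $Z^*=\beta Z\setminus Z$.

### Previous results

Avilés, Japón, Lennard, Martínez-Cervantes and Stawski [1] proved the following.

- **(A)** If $K$ is extremally disconnected, then $C(K)$ has the BFPP. If $C(K)$ has the BFPP, then $K$ is an $F$-space.
- **(B)** For every infinite cardinal $\kappa$ there is a compact $F$-space $K$ such that $C(K)$ is $\kappa$-order complete and fails the BFPP.
- **(C)** Under the Continuum Hypothesis (CH), $\ell_\infty/c_0=C(\mathbb N^*)$ and $C([0,\infty)^*)$ fail the BFPP.

The first half of (A) is deduced there from Baillon's theorem on hyperconvex spaces [4]. The proof of (B) uses a transfinite shift. The proof of (C) combines (B) with a structure theorem on retracts of $\mathbb N^*$ under CH. Avilés and Rossetto [2] carried out the retraction argument under a weaker set-theoretic hypothesis.

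The strongest known result is due to Barroso [5], who answered the main question of [1] in ZFC.

**Theorem.** *For a compact space $K$, the space $C(K)$ has the BFPP if and only if $K$ is extremally disconnected.*

His proof is the only earlier one that I know. It first reduces to $F$-spaces by (A). It then builds two increasing transfinite families of functions, from a gap in a maximal Boolean chain when $K$ is zero-dimensional and by transfinite extension of signs otherwise. These families give positive operators on $C_0$-spaces of ordinals, by the Stone–Weierstrass theorem. The fixed point free map is assembled from these operators and is shown to be nonexpansive by means of their representing measures.

DiPaulo [7] adapted this method to prove that $C(K,p)=\{f\in C(K):f(p)=0\}$ fails the BFPP whenever $p$ is not isolated.

### What is new

The contribution of this note is the Lemma of Section 2 and the resulting proof that the BFPP implies extremal disconnectedness. This proof treats all compact spaces at once. It needs no reduction to $F$-spaces, no monotone families or gaps, no transfinite recursion, and no auxiliary operators or measures. The same Lemma replaces the transfinite shift in (B), the retraction theorem and CH in (C), and the construction in [7].

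Two ideas in the Lemma have precedents. Acting on the first violated condition in a well-ordered list is the device in Davis's converse to Tarski's fixed point theorem [6]. Comparing the error in each condition with the supremum of the earlier errors corresponds to Barroso's "delay" [5], which is related to the shift in [1].

The simplification is to *truncate the given function*, where [5] and [7] rebuild a function from its list of errors. The truncation is continuous because a bounded family of numbers can break its previous record by $\varepsilon$ only finitely many times. This holds for any list of conditions in any order, so no special list has to be constructed.

Sections 3 and 4 make the note self-contained. They give the classical proof of the converse implication and deduce (A), (B), (C) and DiPaulo's theorem.

## 2. The BFPP implies extremal disconnectedness

We write $\vee$ and $\wedge$ for pointwise maximum and minimum, and $g^+=g\vee0$. Let $X$ be a closed vector sublattice of $\ell_\infty(S)$ that contains the constants, and let $B$ be its closed unit ball. For the Theorem only $X=C(K)$ is needed.

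**Lemma.** *Let $w\colon S\to[-1,1]$ be any function. There is a nonexpansive map $T\colon B\to B$ such that, for $f\in B$:*

1. *if $Tf=f$, then $a\le f\le b$ for all $a,b\in B$ with $a\le w\le b$;*
2. *if $f(x)=w(x)$ at a point $x\in S$, then $Tf(x)=w(x)$.*

**Proof.** List all pairs $(a,b)\in B\times B$ with $a\le w\le b$ as $(a_i,b_i)_{i\in I}$, where $I$ is well-ordered. The list is nonempty, since it contains $(-1,1)$. For $f\in B$ put
$$
d_i(f)=\big\|(a_i-f)^+\vee(f-b_i)^+\big\|,
\qquad
r_i(f)=\sup_{j<i}d_j(f),
$$
with $\sup\emptyset=0$. Thus $d_i(f)\in[0,2]$ is the error in the condition $a_i\le f\le b_i$, and $r_i(f)$ is the supremum of the earlier errors. Taking suprema and infima pointwise on $S$, define
$$
Lf=\sup_{i\in I}\big(a_i-r_i(f)\big),\qquad
Hf=\inf_{i\in I}\big(b_i+r_i(f)\big),\qquad
Tf=(f\vee Lf)\wedge Hf .
$$
Since $Lf\le w\le Hf$, the number $Tf(x)$ is the point of $[Lf(x),Hf(x)]$ nearest to $f(x)$, and it lies between $f(x)$ and $w(x)$. This gives $\|Tf\|\le1$ and (2).

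*$T$ is nonexpansive.* Each $d_i$ is $1$-Lipschitz on $B$, and finite-valued suprema and infima of $1$-Lipschitz functions are $1$-Lipschitz. Hence $r_i(f)$, $Lf(x)$, $Hf(x)$ and $Tf(x)$ are $1$-Lipschitz functions of $f$, for every $i$ and $x$.

*$Tf$ belongs to $X$.* Fix $f$, and write $d_i=d_i(f)$ and $r_i=r_i(f)$. Since $Lf\le Hf$,
$$
Tf=f+(Lf-f)^+-(f-Hf)^+=f+\sup_i p_i-\sup_i q_i,
$$
where
$$
p_i=(a_i-f-r_i)^+,\qquad q_i=(f-b_i-r_i)^+ .
$$
The functions $p_i$ and $q_i$ are nonnegative, belong to $X$, and have norm at most $(d_i-r_i)^+$.

Given $\varepsilon>0$, let $J=\{i:d_i>r_i+\varepsilon\}$. If $j<i$ both lie in $J$, then $d_i>d_j+\varepsilon$. All the $d_i$ lie in $[0,2]$, so $J$ is finite. Thus $\sup_i p_i$ is uniformly within $\varepsilon$ of $\max_{i\in J}p_i\in X$, where an empty maximum means $0$. Since $X$ is closed, $\sup_i p_i\in X$. Likewise $\sup_i q_i\in X$, and so $Tf\in X$.

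*Fixed points.* If $Tf=f$, then $Lf\le f\le Hf$, so $d_i(f)\le r_i(f)$ for every $i$. A first index $i$ with $d_i(f)>0$ would have $r_i(f)=0$, which is impossible. Hence every $d_i(f)$ is $0$, which is (1). ∎

**Proof of the "only if" part of the Theorem.** Let $U\subseteq K$ be open. Apply the Lemma with $X=C(K)$ and $w=\mathbf 1_U$, and suppose that $Tf=f$.

If $x\in U$, Urysohn's lemma gives a continuous $a$ with $0\le a\le\mathbf 1_U$ and $a(x)=1$. The pair $(a,1)$ forces $f(x)=1$. By continuity, $f=1$ on $\overline U$.

If $x\notin\overline U$, Urysohn's lemma gives a continuous $b$ with $\mathbf 1_U\le b\le1$ and $b(x)=0$. The pair $(0,b)$ forces $f(x)=0$. Therefore
$$
Tf=f\quad\Longrightarrow\quad f=\mathbf 1_{\overline U}. \tag{$*$}
$$
If $C(K)$ has the BFPP, then $T$ has a fixed point. So $\mathbf 1_{\overline U}$ is continuous, and $\overline U$ is open. ∎

## 3. The classical converse

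Nothing in this section is new. Step 1 is due to Nakano and Stone (see [10]), and Step 2 is the minimal invariant set argument for the theorem of Sine [8] and Soardi [9].

Let $K$ be extremally disconnected and let $B$ be the closed unit ball of $C(K)$.

**Step 1: every nonempty $A\subseteq B$ has a supremum and an infimum in the ordered set $B$.**

For $t\in\mathbb R$, let $E_t$ be the closure of $\bigcup_{a\in A}\{a>t\}$. These sets are clopen and decrease as $t$ increases. They equal $K$ for $t<-1$ and are empty for $t\ge1$. Put $s(x)=\sup\{t:x\in E_t\}\in[-1,1]$. For every real $c$, the sets
$$
\{s>c\}=\bigcup_{t>c}E_t,\qquad \{s<c\}=\bigcup_{t<c}(K\setminus E_t)
$$
are open, so $s\in B$.

If $a\in A$ and $t<a(x)$, then $x\in E_t$. Hence $s$ is an upper bound of $A$. If $u\in B$ is any upper bound, then $E_t\subseteq\{u\ge t\}$ for all $t$, so $s\le u$. Infima are obtained by changing signs.

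**Step 2: every nonexpansive $T\colon B\to B$ has a fixed point.**

In this step, suprema and infima are those of Step 1. Consider the nonempty order intervals $[a,b]\subseteq B$ that $T$ maps into themselves. One such interval is $B$. A chain of them, $[a_\lambda,b_\lambda]$, has intersection $[\sup_\lambda a_\lambda,\inf_\lambda b_\lambda]$, which is nonempty and invariant. By Zorn's lemma there is a minimal one, $M=[a,b]$.

The interval $[\inf T(M),\sup T(M)]$ lies in $M$ and contains $T(M)$, so it is invariant. By minimality,
$$
a=\inf T(M),\qquad b=\sup T(M).
$$
Let $\rho=\|b-a\|/2$ and
$$
C=\{f\in M: b-\rho\le f\le a+\rho\}.
$$
This is an order interval, and it contains $(a+b)/2$. If $f\in C$ and $g\in M$, then $\|f-g\|\le\rho$, and so
$$
Tf-\rho\le Tg\le Tf+\rho.
$$
Taking the infimum and supremum over $g\in M$ gives $Tf-\rho\le a$ and $b\le Tf+\rho$. (The two bounds may first be truncated at $-1$ and $1$, so that they lie in $B$.) Thus $Tf\in C$.

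By minimality $C=M$. In particular $a\in C$, so $2\rho=\|b-a\|\le\rho$. Hence $M$ is a single point, which $T$ fixes. This completes the proof of the Theorem. ∎

## 4. The theorems of [1] and [7]

**Corollary 1 (statement (A)).** *If $K$ is extremally disconnected, then $C(K)$ has the BFPP. If $C(K)$ has the BFPP, then $K$ is an $F$-space.*

**Proof.** The first assertion was proved in Section 3. For the second, let $g\in C(K)$. By Section 2 the closure $W$ of $\{g>0\}$ is clopen. So $h=2\cdot\mathbf 1_W-1$ is continuous, and $gh=|g|$. ∎

For infinite cardinals $\kappa<\Gamma$, let $X^{\kappa,\Gamma}$ be the space of bounded functions on $\Gamma$ that are constant outside a set of cardinality at most $\kappa$. Let $X_0^{\kappa,\Gamma}$ be the subspace on which that constant is $0$. These are the examples of [1].

**Corollary 2 (statement (B)).** *The spaces $X^{\kappa,\Gamma}$ and $X_0^{\kappa,\Gamma}$ fail the BFPP. Moreover, $X^{\kappa,\Gamma}$ is lattice isometric to $C(K)$ for a compact $F$-space $K$, and each of its nonempty bounded subsets of cardinality at most $\kappa$ has a supremum.*

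**Proof.** A union of at most $\kappa$ sets of cardinality at most $\kappa$ has cardinality at most $\kappa$. So $X=X^{\kappa,\Gamma}$ is a closed unital subalgebra and sublattice of $\ell_\infty(\Gamma)$, and it is closed under pointwise suprema of nonempty bounded families of size at most $\kappa$.

By the real Gelfand representation [3], every closed unital subalgebra of $\ell_\infty(\Gamma)$ is isometrically isomorphic, as an algebra and as a lattice, to some $C(K)$. Here $K$ is an $F$-space, because $\operatorname{sign}g\in X$ whenever $g\in X$.

Now regard the elements of $X$ as functions on $S=\Gamma\cup\{\infty\}$, where $f(\infty)$ is the constant value in the definition of $X$. Choose $E\subseteq\Gamma$ with $|E|=|\Gamma\setminus E|=\Gamma$, and apply the Lemma to $w=\mathbf 1_E$. The pairs
$$
(\mathbf 1_{\{\gamma\}},\,1)\quad(\gamma\in E),\qquad
(0,\,1-\mathbf 1_{\{\gamma\}})\quad(\gamma\in\Gamma\setminus E)
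$$
force any fixed point of $T$ to agree with $\mathbf 1_E$ on $\Gamma$. No element of $X$ does so, and hence $T$ has no fixed point. By part (2) of the Lemma at $x=\infty$, the same $T$ maps the unit ball of $X_0^{\kappa,\Gamma}$ into itself. ∎

**Corollary 3 (statement (C), without CH).** *The spaces $\ell_\infty/c_0=C(\mathbb N^*)$ and $C([0,\infty)^*)$ fail the BFPP.*

**Proof.** Let $Z$ be $\mathbb N$ or $[0,\infty)$. By Section 2 we need only the classical fact that $Z^*$ is not extremally disconnected. We recall a proof.

Identify $C(Z^*)$ with $C_b(Z)/C_0(Z)$, in which $[f]\le[g]$ means $(f-g)^+\in C_0(Z)$. For nonempty $A\subseteq\mathbb N$ put
$$
u_A(z)=\big(1-3\operatorname{dist}(z,A)\big)^+\qquad(z\in Z).
$$
When $Z=\mathbb N$, this is just $\mathbf 1_A$. Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$.

If $Z^*$ were extremally disconnected, Step 1 would give a supremum $[s]$ of the classes $[u_{N_k}]$ in the unit ball, and we may assume $0\le s\le1$. Choose $n_k\in N_k$ with $s(n_k)>1/2$, and let $D=\{n_1,n_2,\dots\}$. Each product $u_{N_k}u_D$ has compact support, so
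$$
[u_{N_k}]=[u_{N_k}(1-u_D)]\le[s(1-u_D)]\qquad\text{for all }k.
$$
Hence $[s]\le[s(1-u_D)]$, which means $su_D\in C_0(Z)$. But $su_D>1/2$ on the unbounded set $D$, a contradiction. ∎

**Corollary 4 (DiPaulo [7]).** *If $p$ is a non-isolated point of a compact space $K$, then $C(K,p)$ fails the BFPP.*

**Proof.** Take the map $T$ of Section 2 for $U=K\setminus\{p\}$. By part (2) of the Lemma, $T$ maps the unit ball of $C(K,p)$ into itself. By $(*)$, its only possible fixed point is $\mathbf 1_{\overline U}=1$, which does not vanish at $p$. ∎

## References

1. A. Avilés, M. Japón, C. Lennard, G. Martínez-Cervantes and A. Stawski, *The ball fixed point property in spaces of continuous functions*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. RACSAM **120** (2026), article 136; arXiv:2506.17995.
2. A. Avilés and M. Rossetto, *Tight $\sigma$-filtrations and the ball fixed point property of $C(\omega^*)$*, arXiv:2610.16672.
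3. R. Arens, *Representation of $*$-algebras*, Duke Math. J. **14** (1947), 269–282.
4. J.-B. Baillon, *Nonexpansive mapping and hyperconvex spaces*, Contemp. Math. **72** (1988), 11–19.
5. C. S. Barroso, *Transfinite contractive propagation and the ball fixed point property in $C(K)$*, arXiv:2609.16318.
6. A. C. Davis, *A characterization of complete lattices*, Pacific J. Math. **5** (1955), 311–319.
7. L. DiPaulo, *The ball fixed point property for continuous functions on locally compact spaces*, arXiv:2611.01486.
8. R. Sine, *On nonlinear contraction semigroups in sup norm spaces*, Nonlinear Anal. **3** (1979), 885–890.
9. P. M. Soardi, *Existence of fixed points of nonexpansive mappings in certain Banach lattices*, Proc. Amer. Math. Soc. **73** (1979), 25–29.
10. M. H. Stone, *Boundedness properties in function-lattices*, Canad. J. Math. **1** (1949), 176–186.
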